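# Optimal Online Weighted Maximin Share Approximations for Chores

Claude

*Autonomous unpublished manuscript*

## Abstract

Indivisible chores arrive one at a time, and each must be given at once to one of $n$ agents with unequal weights. Offline, every agent's cost can be kept within a constant factor of her weighted maximin share (WMMS). Online, under the standard assumption that total costs are known, the best competitive ratio was $O(\sqrt n)$, and Li, Wang, and Xing asked whether it can be improved. We determine the optimal ratio, including its leading constant.

- We give a deterministic $(1+o(1))\sqrt{\ln n}$-competitive algorithm. More generally, if the shares are known within a factor $R$, the ratio is $(1+o(1))\sqrt{\ln R}$ as $R\to\infty$, for any number of agents.
- We prove matching lower bounds, which hold even for randomized algorithms against an oblivious adversary.
- If the shares are known exactly, we obtain an online ratio of 4. The same idea gives a 4-WMMS offline algorithm that uses only the agents' rankings. This improves the ordinal bound of $O(\log n)$ and answers a second question of Li, Wang, and Xing.

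## 1 Introduction

The maximin share (MMS) [6] is a standard benchmark for the fair allocation of indivisible items. Its weighted version, WMMS, applies when agents have different entitlements or obligations. For goods, only a $1/n$ fraction of WMMS can be guaranteed [9]. Chores behave much better. After an $n$-approximation [2] and an $O(\log n)$-approximation [17], constant ratios were obtained by Li, Wang, and Xing [11] and by Seddighin and Seddighin [13]. Nguyen, Elbassioni, and Rothe [12] then proved an upper bound of about $4.124$ and a lower bound of $e$.

These algorithms see all chores before allocating any. Service requests, referee assignments, and computing jobs, however, are usually handed out as they appear. With no advance information, deterministic online algorithms cannot beat the trivial ratio $n$, even for equal weights [14, 15]. It is therefore standard to assume that each agent's total cost is known. Under this assumption, the ratio $2-1/n$ is achievable for equal weights [18], and Wang, Li, and Lu [17] achieved $O(\sqrt n)$ for arbitrary weights. Li, Wang, and Xing [11] left the improvement of this bound as an open problem.

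Table 1 illustrates informally why weights make the problem harder. Let $h$ be about $\ln^2 n$, let $D$ be at most $\sqrt{\ln n}$, and put $q=(1-D/h)^{-1}$. Every agent announces a total cost of $h+n-1$.

| agent | weight | cost of item $e_t$ |
|---|---|---|
| $a_1$ | $h$ | $1$ |
| $a_2,\ldots,a_n$ | $1$ | $Dq^t$ |

*Table 1: One heavy agent and many light agents.*

A light agent's cost for the first $t$ items is below $hq^t$. When she computes her share, she may put them all in the heavy agent's bundle. If only tiny items follow, her share is at most about $q^t$, so giving her $e_t$ risks a ratio of $D$. If $a_1$ instead takes the first $Dh$ items, then $a_1$ pays about $D$ times her share. Since $q^{Dh}\approx\exp(D^2)$, the announced totals permit this sequence for $D$ close to $\sqrt{\ln n}$.

This paper shows that the example is asymptotically the worst case over all weights and cost functions.

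### 1.1 Summary of Contribution

Our main result is that the optimal competitive ratio with known total costs is
$$(1+o(1))\sqrt{\ln n},$$
for both deterministic and randomized algorithms.

The upper bound (Theorem 1) needs only estimates of the shares that are correct within a factor $R$, and gives the ratio $(1+o(1))\sqrt{\ln R}$. Known totals provide such estimates with $R\le n$.

The lower bound (Theorem 2) repeats the example above at several scales of weights, with random stopping times. The repetition rules out even a constant-factor gain from randomization.

Finally, we achieve the ratio 4 online when the shares are known exactly (Theorem 3), and offline from rankings alone (Theorem 4). Whether ordinal algorithms can beat $O(\log n)$ was also asked in [11]. Both algorithms are elementary, and both improve on the ratio that [12] obtains with full information.

### 1.2 Other Related Work

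With identical cost functions, online WMMS allocation is online makespan minimization on related machines. There, constant ratios need no advance information [5], and Chen and Xiao [7] recently obtained a deterministic ratio of about $4.857$. Together with [18], this shows that the growth in our lower bound requires both unequal weights and different cost functions. Chen and Zhu [8] study online allocation with information about unweighted maximin shares. Ordinal algorithms for chores are studied in [3, 10], and [16] surveys weighted fair division.

We use several existing ideas. Large items fit only in the bundles of heavy agents, so there are few of them; this observation is central to [11, 13, 17]. Layers of geometrically growing total weight appear in [13]. Assigning an item to the active agent with the least cost is used in [11, 18]. Our balancing rule adapts the exponential potentials of online load balancing [1] and online envy minimization [4] to a normalization that changes over time.

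## 2 Definitions and Technical Overview

There are agents $\mathcal N=\{a_1,\ldots,a_n\}$ with weights $w_1\ge\cdots\ge w_n>0$ summing to 1, and chores $\mathcal M=\{e_1,\ldots,e_m\}$. Agent $a_i$ has a nonnegative additive cost function $v_i$. An allocation $(A_1,\ldots,A_n)$ partitions $\mathcal M$ into possibly empty bundles. We write $x^+=\max\{x,0\}$.

### 2.1 Solution Concepts

Define
$$\mu_i=\min_{(B_1,\ldots,B_n)}\ \max_{j}\frac{v_i(B_j)}{w_j},\qquad \mathsf{WMMS}_i=w_i\mu_i,$$
where the minimum is over all allocations. An allocation is *$\alpha$-WMMS* if $v_i(A_i)\le\alpha\,\mathsf{WMMS}_i$ for every $i$.

An online algorithm knows the weights. In round $t$ it learns $v_1(e_t),\ldots,v_n(e_t)$ and assigns $e_t$ irrevocably. It is *$\alpha$-competitive* on a class of instances if it always returns an $\alpha$-WMMS allocation on that class. A randomized algorithm is $\alpha$-competitive if $\mathbb E[\max_i v_i(A_i)/\mathsf{WMMS}_i]\le\alpha$ on each fixed instance.

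**Definition 1.** An instance is *normalized* if $v_i(\mathcal M)=1$ for all $i$. It is *$R$-bounded* if $1\le\mu_i\le R$ for all $i$.

After rescaling costs, known totals give a normalized instance, and shares known within a factor $R$ give an $R$-bounded instance. (An agent known to have total cost zero can take everything.) Every normalized instance is $n$-bounded: averaging gives $\mu_i\ge1$, and placing all items in the first bundle gives $\mu_i\le1/w_1\le n$.

We use two functions of the weights,
$$C(p)=\sum_{j\le\min\{p,n\}}w_j,\qquad \Delta(u)=\sum_j(w_j-u)^+.$$
A set $S$ of items meets at most $|S|$ bundles of a partition attaining $\mu_i$. Hence
$$v_i(S)\le\mu_i\,C(|S|).\tag{1}$$
Also, $w_j\le(w_j-u)^++u$, so for all $u\ge0$,
$$C(p)\le\Delta(u)+pu.\tag{2}$$

### 2.2 Technical Overview

Each item passes through a sequence of stages, from lighter agents to heavier ones, until it is accepted. We bound the *number* of items that leave each stage. By (1), this bounds their cost for every later agent, whatever her cost function.

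Costs are measured against running lower estimates of the shares. Let $K^2=1+\ln R$. Roughly speaking, an agent of weight $u$ refuses items that exceed $K$ times her current estimated share. Such items can arrive in large numbers only if they drive the estimate up, and the estimate can grow by a factor of at most $R$. We show that there are at most about $KH/u$ refused items, where $H$ is the total weight of the much heavier agents. By (1) and (2), those agents can absorb the refused items at a ratio of about $K$.

Two further steps make this work with leading constant 1. Small items are divided almost proportionally by a potential function that tolerates changing estimates. Larger acceptable items are handed out one at a time, and a recipient pauses until her estimate has grown substantially. A double-counting argument shows that few recipients pause at once.

## 3 Running Estimates and Online Balancing

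In this section and the next, the instance is $R$-bounded, and
$$K=\sqrt{1+\ln R},\qquad \epsilon=K^{-1/14}.$$
By enlarging $R$ if necessary, we assume $\epsilon\le10^{-3}$.

Let $\mathcal M_t=\{e_1,\ldots,e_t\}$. The *running estimate* of $a_i$ is given by $\lambda_i(0)=1$ and
$$\lambda_i(t)=\max\Big\{1,\ \max_{\emptyset\ne S\subseteq\mathcal M_t}\frac{v_i(S)}{C(|S|)}\Big\}.$$
It is nondecreasing in $t$ and can be computed by sorting the costs seen so far. By (1), $1\le\lambda_i(t)\le\mu_i\le R$. By (2),
$$v_i(S)\le\lambda_i(t)\big(\Delta(u)+|S|u\big)\qquad\text{for all }S\subseteq\mathcal M_t,\ u\ge0.\tag{3}$$
The *size* of $e_t$ for $a_i$ is $v_i(e_t)/\lambda_i(t)$. It is fixed when the item arrives.

**Lemma 1.** For every agent $a_i$ and every $z>0$, the number of items of size greater than $z$ is at most
$$\frac{K^2\,\Delta(\epsilon^2z)}{(1-\epsilon)z}.$$

*Proof.* Put $u=\epsilon^2z$. For $y\ge1$, let
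$$F(y)=\sum_{t:\ \lambda_i(t)\le y}\Big(\frac{v_i(e_t)}{y}-u\Big)^+.$$
The sum runs over a prefix of the items. Applying (3) to the items with positive terms gives $F(y)\le\Delta(u)$. For $y\ge R$, the sum includes all items, and a termwise comparison gives $F(y)\le(R/y)F(R)$. Therefore
$$\int_1^\infty F(y)\frac{dy}{y}\le(\ln R+1)\Delta(u)=K^2\Delta(u).$$
Substituting $y=s\lambda_i(t)$, we see that an item $e_t$ of size greater than $z$ contributes at least
$$\int_1^{z/u}\Big(\frac zs-u\Big)\frac{ds}{s}=z\Big(1-\epsilon^2-2\epsilon^2\ln\frac1\epsilon\Big)\ge(1-\epsilon)z$$
to this integral. The bound follows. ∎

To treat different weights uniformly, we divide agents into *slots*. At *width* $u$, agent $a_i$ owns $\lfloor w_i/u\rfloor$ slots and receives all items placed in them. The cost and size of an item for a slot are those for its owner. An item is *small* for a slot of width $u$ if its size is at most $\epsilon^3Ku$.

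We now define an online rule, **Balance**. It operates on $g\ge1$ slots of width $u$ and has a parameter $\theta\in[\epsilon,1]$. Put $\eta=1/((1-\epsilon)\theta g)$.

For a slot $j$ owned by $a_i$, let $y_j$ be her cost for the items that the rule has placed in $j$. Let $f_j$ be her cost for the items that the rule has placed in any of its slots. In round $t$, define
$$z_j=\frac{y_j-(1+\epsilon)\eta f_j}{\epsilon^3Ku\,\lambda_i(t)},\qquad \Phi=\sum_j\exp(\epsilon z_j).$$
Slot $j$ is a *candidate* for the current item if the item is small for $j$ and $\exp(\epsilon z_j)\le K^2/\epsilon^2$. The rule chooses a candidate that minimizes the resulting value of $\Phi$.

**Lemma 2.** Let $S$ be the set of items sent to Balance, and suppose that each is small for at least $\theta g$ slots. Then a candidate always exists, and every slot owned by $a_i$ receives a cost of at most
$$\mu_i\Big(\frac{1+\epsilon}{1-\epsilon}\cdot\frac{C(|S|)}{\theta g}+\epsilon Ku\Big).$$

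*Proof.* Initially $\Phi=g$. The potential changes when an estimate is updated and when an item is placed.

View an update as a continuous increase of $\lambda_i$. The derivative of $\exp(\epsilon z_j)$ with respect to $\ln\lambda_i$ is $-\epsilon z_j\exp(\epsilon z_j)\le1$. Thus all updates together add at most $g\ln R$ to $\Phi$.

We show by induction that each placement is possible and does not increase $\Phi$. Before a placement, the induction hypothesis gives $\Phi\le gK^2$. Hence at most $\epsilon^2g\le\epsilon\theta g$ slots have $\exp(\epsilon z_j)>K^2/\epsilon^2$. There are therefore at least $(1-\epsilon)\theta g=1/\eta>0$ candidates.

Suppose that we choose a candidate uniformly at random. The terms of non-candidates do not increase. For a candidate $j$, write the item's size as $\xi\epsilon^3Ku$, where $0\le\xi\le1$. In expectation, its term is multiplied by at most
$$\exp\big(-\epsilon(1+\epsilon)\eta\xi\big)\Big(1+\eta\big(\exp(\epsilon\xi)-1\big)\Big)\le1,$$
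because $\exp(\epsilon\xi)-1\le(1+\epsilon)\epsilon\xi$. So the best candidate does not increase $\Phi$, which completes the induction.

An update moves $z_j$ toward zero. A placement increases $z_j$ only if $j$ is the chosen candidate, and then by at most 1. Consequently, at all times,
$$z_j\le1+\frac1\epsilon\ln\frac{K^2}{\epsilon^2}=1+\frac{30}{\epsilon}\ln\frac1\epsilon\le\epsilon^{-2}.$$
At the end, $y_j\le(1+\epsilon)\eta\,v_i(S)+\epsilon Ku\,\mu_i$, and (1) gives the stated bound. ∎

## 4 A $(1+o(1))\sqrt{\ln n}$-Competitive Algorithm

The stages are fixed in advance and depend only on the weights and $R$. Each stage has a parameter $L$, starting with $L=1/2$. If $L<8w_1$, the stage is *final*. Otherwise it is defined as follows.

- Its *light team* is $P=\{a_i: L/2<C(i)\le L\}$. Let $u$ be the least weight in $P$. Divide $P$ into slots of width $u$, and let $g$ be their number.
- Let $H$ be the total weight of the agents with $C(i)\le L/2$ and $w_i>\epsilon^2Ku$.
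- If $H\le\epsilon^3L$, its *heavy team* is $Q=\emptyset$, and the next parameter is $L'=L/2$.
- If $H>\epsilon^3L$, its heavy team is $Q=\{a_i:\epsilon H<C(i)\le H\}$, and $L'=\epsilon H$. Divide $Q$ into slots of width $u'=\epsilon^3Ku$, and let $g'$ be their number.

We have $H\le L/2$ and $L'\le L/2$, and both teams consist of agents with $L'<C(i)\le L$. Thus a final stage is reached, and each agent belongs to at most one team overall.

**Claim 1.** In every non-final stage, $P\neq\emptyset$, $gu\ge L/6$, and $\Delta(u)\le L$. If $H>\epsilon^3L$, then $g'u'\ge(1-\epsilon)^2H$.

*Proof.* For $0\le y<1$, the agents with $C(i)\le y$ have total weight in $(y-w_1,y]$. Hence $P$ has weight at least $L/2-w_1\ge3L/8$. Each member's slots cover at least half of her weight, so $gu\ge3L/16\ge L/6$. Every agent of weight greater than $u$ precedes the last member of $P$, so $\Delta(u)\le L$.

The agents counted in $H$ form a prefix, so they are exactly those with $C(i)\le H$. Thus $Q$ has weight at least $(1-\epsilon)H$. Each member satisfies $u'<\epsilon w_i$, so her slots cover at least a $1-\epsilon$ fraction of her weight. ∎

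### 4.1 Main Result and the Algorithm

Every team runs its own copy of Balance, with $\theta=\epsilon$ for light teams and $\theta=1-\epsilon$ for heavy teams. A light-team slot owned by $a_i$ is *busy* in round $t$ if Rule 2 below gave it an item in some round $s<t$ with $\lambda_i(s)\ge\epsilon\lambda_i(t)$.

> **Algorithm 1.** When $e_t$ arrives, update the estimates and send $e_t$ to the first stage. At the final stage, give it to $a_1$. At any other stage, apply the first rule whose condition holds.
>
> 1. If $e_t$ is small for at least $\epsilon g$ slots of $P$, place it using Balance on $P$.
> 2. If $e_t$ has size at most $Ku$ for some slot of $P$ that is not busy, place it in such a slot.
> 3. If $Q\ne\emptyset$ and $e_t$ is small for at least $(1-\epsilon)g'$ slots of $Q$, place it using Balance on $Q$.
> 4. Otherwise, send $e_t$ to the next stage.

**Theorem 1.** On $R$-bounded instances, Algorithm 1 has competitive ratio at most
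$$(1+15\epsilon)K=\sqrt{\ln R}+O\big((\ln R)^{13/28}\big).$$
In particular, it is $(1+o(1))\sqrt{\ln n}$-competitive on normalized instances.

By Lemma 2, every item is allocated. To bound the costs, we first show that most slots are always available to Rule 2.

**Claim 2.** In every round, at most $4\epsilon g$ slots of a light team are busy.

*Proof.* Suppose that $b\ge1$ slots are busy in round $t$. For each such slot $j$, let $s_j<t$ be the last round in which Rule 2 gave it an item. These rounds are distinct. We count the $b(b+1)/2$ ordered pairs $(j,k)$ of busy slots with $s_j\le s_k$.

For fixed $k$, the item $e_{s_k}$ is small for fewer than $\epsilon g$ slots, since Rule 1 did not apply to it. So $e_{s_k}$ is small for $j$ in at most $\epsilon gb$ pairs.

Now fix $j$, with owner $a_i$. Let $T$ consist of the items from rounds $s_j,\ldots,t$ that are not small for $j$. Since $j$ is busy, each costs $a_i$ more than
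$$\epsilon^3Ku\,\lambda_i(s_j)\ge\epsilon^4Ku\,\lambda_i(t).$$
By (3) and Claim 1, $|T|\epsilon^4Ku\le6gu+|T|u$. Hence $|T|\le6g/(\epsilon^{-10}-1)\le\epsilon g$. So $e_{s_k}$ is not small for $j$ in at most $\epsilon gb$ pairs.

Altogether $b(b+1)/2\le2\epsilon gb$, which proves the claim. ∎

The next lemma controls how many items pass through each stage.

**Lemma 3.** Let $S$ be the set of items that reach a stage with parameter $L$. Then
$$C(|S|)\le\epsilon^2KL.\tag{4}$$
If the stage is not final and $S'\subseteq S$ is the set of items not placed by its Rules 1 and 2, then
$$C(|S'|)\le L+\frac{KH}{1-5\epsilon}.\tag{5}$$

*Proof of Theorem 1.* Consider a light-team slot owned by $a_i$. By Lemma 2, (4), and $L\le6gu$, its cost from Rule 1 is at most
$$\mu_i\Big(\frac{1+\epsilon}{1-\epsilon}\cdot\frac{\epsilon^2KL}{\epsilon g}+\epsilon Ku\Big)\le8\epsilon Ku\,\mu_i.$$
An item placed by Rule 2 in round $s$ costs at most $Ku\,\lambda_i(s)$. Between successive such items, $\lambda_i$ grows by a factor greater than $1/\epsilon$. Their total cost is therefore at most $Ku\,\mu_i/(1-\epsilon)$. The slot's overall cost is at most $(1+10\epsilon)Ku\,\mu_i$.

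Next consider a heavy-team slot owned by $a_i$. Here $L<H/\epsilon^3\le\epsilon KH$, so (5) gives $C(|S'|)\le(1+7\epsilon)KH$. By Lemma 2 and Claim 1, the slot's cost is at most
$$\Big(\frac{(1+\epsilon)(1+7\epsilon)}{(1-\epsilon)^4}+\epsilon\Big)Ku'\mu_i\le(1+14\epsilon)Ku'\mu_i.$$

Each agent $a_i$ is in at most one team, and the widths of her slots sum to at most $w_i$. Her slots thus cost her at most $(1+14\epsilon)K\,\mathsf{WMMS}_i$. Finally, by (1) and (4), the final stage costs $a_1$ at most $8\epsilon^2Kw_1\mu_1\le\epsilon K\,\mathsf{WMMS}_1$. ∎

### 4.2 Proof of Lemma 3

Inequality (4) holds at the first stage because $C(m)\le1\le\epsilon^2K/2$. Assume that it holds at a non-final stage. We prove (5) for this stage and (4) for the next.

**Items left by the light team.** First suppose that some agent of weight greater than $\epsilon^2Ku$ has $C(i)>L/2$. Then every agent with $C(j)\le L/2$ is counted in $H$, so $H\ge L/2-w_1\ge3L/8$. Thus $C(|S'|)\le\epsilon^2KL\le KH$, and (5) holds.

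Otherwise, every agent of weight greater than $\epsilon^2Ku$ is counted in $H$, so $\Delta(\epsilon^2Ku)\le H$. By Claim 2, each item of $S'$ has size greater than $Ku$ for at least $(1-4\epsilon)g$ slots. Counting these item–slot pairs with Lemma 1 gives
$$|S'|(1-4\epsilon)g\le g\cdot\frac{K^2H}{(1-\epsilon)Ku}.$$
Hence $|S'|u\le KH/(1-5\epsilon)$. Now (2) and $\Delta(u)\le L$ give (5).

**Items sent to the next stage.** Call this set $S''$. If $H\le\epsilon^3L$, then $S''=S'$, and (5) gives
$$C(|S''|)\le L+2\epsilon^3KL\le3\epsilon^3KL\le\epsilon^2KL/2=\epsilon^2KL'.$$

If $H>\epsilon^3L$, put $z=\epsilon^3Ku'=\epsilon^6K^2u$. Every item of $S''$ has size greater than $z$ for more than $\epsilon g'$ slots of $Q$. Since $\epsilon^2z\ge u$, we have $\Delta(\epsilon^2z)\le L$. Lemma 1 therefore gives
$$|S''|\,\epsilon g'\le g'\cdot\frac{K^2L}{(1-\epsilon)\epsilon^6K^2u},$$
so $|S''|u\le2\epsilon^{-7}L$. Using (2), $L<\epsilon^{-3}H$, and $K=\epsilon^{-14}$, we obtain
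$$C(|S''|)\le3\epsilon^{-7}L\le3\epsilon^{-10}H\le\epsilon^3KH=\epsilon^2KL'.$$
This completes the induction. ∎

## 5 Lower Bounds

We now show that Theorem 1 is asymptotically tight.

**Theorem 2.** For every $0<\delta<1/5$ there is $R_0$ with the following property. For all $n\ge R\ge R_0$, there are weights for $n$ agents such that every randomized online algorithm has competitive ratio at least $(1-5\delta)\sqrt{\ln R}$ on normalized $R$-bounded instances.

Taking $R=n$ in Theorems 1 and 2 gives our main result.

**Corollary 1.** With known total costs, the optimal deterministic and randomized competitive ratios for WMMS are both $(1+o(1))\sqrt{\ln n}$.

### 5.1 The Hard Instances

Fix an integer $k$ with $(1-\delta/3)^k\le\delta$, and put $D=\lfloor(1-\delta)\sqrt{\ln R}\rfloor$. Throughout, $R$ is sufficiently large in terms of $\delta$ and $k$.

**Agents.** There are groups $G_0,\ldots,G_{2k-1}$. Let
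$$n_\ell=D^{4\ell},\qquad u_\ell=D^{-3\ell},$$
so that $n_\ell u_\ell=D^\ell$. Each agent of $G_\ell$ has weight $u_\ell$. For $\ell<2k-1$, the group has $n_\ell$ agents. The last group contains all remaining agents, of whom there are at least $n_{2k-1}$.

The total weight $W$ is at least $RD^{-6k}$. Every agent will have total cost $W$. Dividing all weights and costs by $W$ then gives a normalized instance and leaves each $\mu_i$ unchanged.

**Items.** There are $k$ phases, indexed by $\ell=2k-1,2k-3,\ldots,1$ and presented in that order. Phase $\ell$ has $\tau_\ell$ items, and these lengths are independent. With probability $1/3$ each, $\tau_\ell$ is set to $0$, set to $n_\ell$, or drawn uniformly from $\{1,\ldots,n_\ell\}$.

For odd $\ell$, put $q_\ell=(1-D^2/n_\ell)^{-1}$ and $\Lambda_\ell=q_\ell^{\tau_\ell}$. For even $\ell$, put $\Lambda_\ell=1$. The $t$-th item of phase $\ell$ costs an agent of $G_j$
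$$\begin{cases}u_\ell,& j<\ell,\\ Du_\ell\,q_\ell^{\,t},& j=\ell,\\ Du_j\Lambda_j,& j>\ell.\end{cases}$$
These costs depend on the lengths of earlier phases, but not on $\tau_\ell$.

After the phases, we append $\lceil WD^2/u_{2k-1}\rceil$ filler items. For each agent, they have equal costs and bring her total to $W$.

**Lemma 4.** The filler costs are nonnegative, and every $a_i\in G_j$ satisfies
$$1\le\mu_i\le(1+3D^{-2})\Lambda_j\le R.$$

*Proof.* For odd $j$ we have $n_j\ge D^4$. Using $-\ln(1-x)\le x/(1-x)$, we get
$$\Lambda_j\le\exp\Big(\frac{D^2}{1-D^{-2}}\Big)\le\exp(D^2+2)\le8R^{1-\delta}.$$
This bound also holds for even $j$, and it gives the last inequality of the lemma.

We construct a partition for $a_i$. For each phase $\ell>j$, place its items in distinct bundles of $G_\ell$. Each of these bundles then has cost at most its weight.

If $j\ge1$, consider the phases $\ell\le j$. Each of their items costs at most $Du_j\Lambda_j=D^{-2}u_{j-1}\Lambda_j$. Phase $j$, if there is one, has total cost at most
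$$\frac{Du_j\Lambda_j}{1-1/q_j}=D^{j-1}\Lambda_j=n_{j-1}u_{j-1}\Lambda_j.$$
The phases $\ell<j$ contain at most $2n_{j-1}$ items. Place the items of all phases $\ell\le j$ in the $n_{j-1}$ bundles of $G_{j-1}$, always choosing a cheapest bundle. Each bundle's cost is at most the average plus the largest item cost, hence at most $(1+3D^{-2})u_{j-1}\Lambda_j$.

The total cost so far is at most $D^{2k}+2D^{2k}\Lambda_j\le17D^{2k}R^{1-\delta}$. For large $R$, this is at most $RD^{-6k}\le W$. So the filler costs are nonnegative, and each is at most $D^{-2}u_{2k-1}$.

Place each filler in a bundle whose current cost is at most its weight. Such a bundle exists because the total cost never exceeds $W$. Its new cost is at most $1+D^{-2}$ times its weight. This proves the upper bound on $\mu_i$. The lower bound follows from $v_i(\mathcal M)=W$. ∎

### 5.2 Proof of Theorem 2

By averaging, it suffices to bound the expected ratio of an arbitrary deterministic algorithm on this random instance. Define
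$$\rho=\max_j\max_{a_i\in G_j}\frac{v_i(A_i)}{u_j\Lambda_j}.$$
By Lemma 4, the algorithm's ratio is at least $\rho/(1+3D^{-2})$.

Call phase $\ell$ *decisive* if the expectation of $\rho$, conditioned on $\tau_\ell$ and the lengths of all earlier phases, is at least $(1-2\delta)D$. We show that, whatever the earlier lengths, phase $\ell$ is decisive with probability at least $\delta/3$.

Fix the earlier lengths, and consider how the algorithm would assign a full phase of $n_\ell$ items. Since it is online, its actual decisions in this phase are the first $\tau_\ell$ of these. At least one of the following cases holds.

- **Case 1: at least $\delta n_\ell$ items would go to groups $G_j$ with $j\ge\ell$.** With probability at least $\delta/3$, the phase ends at one of these items. That item costs its recipient exactly $Du_j\Lambda_j$, so $\rho\ge D$.

- **Case 2: at least $(1-2\delta)n_\ell$ items would go to $G_{\ell-1}$.** With probability at least $1/3$, the phase is full. This group then incurs a total cost of at least $(1-2\delta)D^\ell$. Its weight is $D^{\ell-1}$ and $\Lambda_{\ell-1}=1$, so $\rho\ge(1-2\delta)D$.

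- **Case 3: at least $\delta n_\ell$ items would go to groups $G_j$ with $j\le\ell-2$.** With probability at least $1/3$, the phase is full. These groups then incur a total cost of at least $\delta D^\ell$, while their total weight is at most $2D^{\ell-2}$. With conditional probability at least $3^{-k}$, all later phases are empty, and then $\Lambda_j=1$ for all these groups. The conditional expectation of $\rho$ is therefore at least $3^{-k}\delta D^2/2\ge D$.

It follows that some phase is decisive with probability at least $1-(1-\delta/3)^k\ge1-\delta$. Conditioning on the history through the first decisive phase gives $\mathbb E[\rho]\ge(1-\delta)(1-2\delta)D$. For large $R$, the expected ratio is thus at least
$$\frac{(1-\delta)(1-2\delta)D}{1+3D^{-2}}\ge(1-5\delta)\sqrt{\ln R}.\qquad∎$$

## 6 4-WMMS Allocations from Known Shares or Rankings

When no estimates need to be tracked, counting the items passed between groups gives much simpler algorithms.

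Let $p_0=0$ and $p_1=1$. Let $p_{s+1}$ be the least index with $C(p_{s+1})\ge2C(p_s)$, and stop at $p_r$ when no such index exists. Set $p_{r+1}=\infty$. For $1\le s\le r$, define the group $T_s=\{a_i:p_{s-1}<i\le p_s\}$, and let $W_s$ be its weight. Agents after $a_{p_r}$ receive nothing.

By construction, $W_s\ge C(p_s)/2$, and $C(p)<2C(p_s)$ for all $p<p_{s+1}$. Hence (1) gives, for every agent,
$$v_i(S)\le4W_s\,\mu_i\qquad\text{whenever }|S|<p_{s+1}.\tag{6}$$

**Theorem 3.** If the values $\mathsf{WMMS}_i$ are known in advance, there is a deterministic 4-competitive online algorithm.

*Proof.* Rescale so that $\mu_i=1$ for all $i$. Initially every agent is *active*. Offer each item to $T_r,T_{r-1},\ldots,T_1$ in turn. Within a group, propose it to an active agent who has the least cost for it. She accepts if her total cost would remain at most $4w_i$. Otherwise she becomes inactive, and the item moves directly to the next group.

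We claim that every group always has an active agent. If not, consider the first moment at which a group $T_s$ loses its last active agent $a_i$. Let $S$ be the set of items offered to $T_s$ so far. If $s<r$, each of them made a different agent of $T_{s+1}$ inactive, and that group still has an active agent. Thus $|S|<p_{s+1}$, which is also true when $s=r$.

Partition $S$ into sets $S_j$ according to the agent $a_j\in T_s$ to whom each item was proposed. All these agents are inactive, so $v_j(S_j)>4w_j$. Since $a_i$ was active at every proposal, $v_i(S_j)\ge v_j(S_j)$. Summing gives $v_i(S)>4W_s$, contrary to (6).

In particular, the sole agent of $T_1$ accepts every item offered to her. All items are therefore allocated within the required bounds. ∎

**Theorem 4.** A 4-WMMS allocation can be computed in polynomial time from the weights and the agents' rankings of the items.

*Proof.* We first distribute the positions $1,\ldots,m$ in increasing order. Group $T_s$ receives the positions $p$ with $p_s\le p<p_{s+1}$. For $a_i\in T_s$, put $\sigma_i=w_i/W_s$. Give position $p$ to any member who currently holds fewer than $\lfloor\sigma_ip\rfloor$ positions. Such a member exists, because the group holds $p-p_s$ positions and
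$$\sum_{a_i\in T_s}\lfloor\sigma_ip\rfloor>p-|T_s|\ge p-p_s.$$

Next we turn positions into items by the standard picking procedure (see, e.g., [10]). For $p=m,m-1,\ldots,1$, the holder of position $p$ takes her cheapest remaining item. Let $c_i(p)$ be the $p$-th largest item cost of $a_i$. Since $p$ items remain at that step, the item she takes costs at most $c_i(p)$.

For every $p$, agent $a_i\in T_s$ holds at most $\sigma_ip$ of the first $p$ positions. She holds none after $m_s=\min\{m,p_{s+1}-1\}$. As $c_i$ is nonnegative and nonincreasing, summation by parts and (6) give
$$v_i(A_i)\le\sigma_i\sum_{p\le m_s}c_i(p)\le4\sigma_iW_s\,\mu_i=4\,\mathsf{WMMS}_i.\qquad∎$$

## 7 Conclusion and Discussion

With known total costs, the optimal online WMMS ratio for chores is $(1+o(1))\sqrt{\ln n}$, and randomization does not change the leading term. The growth comes from uncertainty about the shares: the ratio is $(1+o(1))\sqrt{\ln R}$ when they are known within a factor $R$, and at most 4 when they are known exactly.

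We have not optimized the lower-order term in Theorem 1, and our parameters make it negligible only for extremely large $R$. It would be useful to have a bound of the form $\sqrt{\ln R}+O(1)$ with a small constant.

The lower bound of [12] applies to both settings of Section 6, so their optimal ratios lie between $e$ and $4$. We leave their exact values open.
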